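\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent{\slshape\sffamily #1}}

\title[Monge--Amp\`ere potentials on singular surfaces]
{A Modulus of Continuity for Monge--Amp\`ere\\ Potentials on Singular K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Monge--Amp\`ere potentials with $L^p$ density on a normal K\"ahler
surface have a modulus of continuity better than every power of the logarithm,
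whatever the singularities are. It follows that the completion of the
corresponding K\"ahler metric is homeomorphic to the surface. No curvature bound
is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Let $(X,\omega_X)$ be a compact connected K\"ahler surface, and let $\omega$ be a
smooth closed semipositive $(1,1)$-form with $\int_X\omega^2>0$. Let $f\ge0$ be a
function in $L^p(X)$, $p>1$, with $\int_Xf\omega_X^2=\int_X\omega^2$. By
\cite{EGZ, BEGZ} the equation
\begin{equation}\label{MA}
(\omega+dd^c\ph)^2=f\,\omega_X^2
\end{equation}
has a bounded $\omega$-plurisubharmonic solution, unique up to a constant. The
union $A$ of the irreducible curves on which $\omega$ has zero integral is called
the {\slshape\sffamily null curve}. By Grauert's theorem \cite{Gr} its connected
components can be contracted to points of a normal surface $X'$.

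The basic example is a compact normal K\"ahler surface $(Y,\omega_Y)$ with a
density in $L^p(Y,\omega_Y^2)$. One takes for $X$ a resolution of $Y$ and for
$\omega$ the pull-back of $\omega_Y$. Then $A$ is the exceptional curve and
$X'=Y$.

\begin{mainthm}\label{main}
There exist $c,C>0$ such that for all points $z,z'$ at distance
$\delta\in(0,10^{-2})$ one has
\[
|\ph(z)-\ph(z')|\le C\exp\Big(-c\Big(\log\log\frac1\delta\Big)^2\Big).
\]
If all connected components of $A$ are smooth curves, then
\[
|\ph(z)-\ph(z')|\le C\exp\Big(-c\sqrt{\log\frac1\delta}\,\Big).
\]
The distance is that of $\omega_X$. In the example above it can also be taken to
be the length distance of $\omega_Y$.
\end{mainthm}

\begin{mainthm}\label{compl}
Suppose that $\omega_\ph=\omega+dd^c\ph$ is a smooth K\"ahler form on
$X\setminus A$. Then the identity of $X\setminus A$ extends to a homeomorphism of
$X'$ onto the metric completion of $(X\setminus A,\omega_\ph)$.
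\end{mainthm}

The assumption of Theorem \ref{compl} holds, for instance, if $f$ is smooth and
positive, see \cite{BEGZ}.

\smallskip
For a K\"ahler form $\omega$ the solution is H\"older continuous by Ko\l odziej
\cite{Ko}, and in general it is H\"older continuous outside $A$ by
\cite{DDGHKZ}. Its regularity along $A$ is a standing problem, see \cite{DGZ}.
Continuity at isolated singularities was obtained in \cite{GGZ}, and for
semipositive forms on surfaces in \cite{Co}. We know of no earlier modulus of
continuity valid for all surface singularities. Theorem \ref{main} falls short of
H\"older continuity, which we neither prove nor disprove.

Theorem \ref{compl} solves in dimension two the problem of identifying the
completion of such a metric. Diameter bounds without curvature assumptions were
found in \cite{GPSS}, but they do not say how many points are added over a
singular point. The identifications known to us require further hypotheses, such
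as log terminal singularities and a lower Ricci bound; see \cite{Sz}, and
\cite{GSS} for H\"older estimates of the distance.

\subsection{Scheme of the proof}
Let $t\asymp\log(1/\dist(\cdot,A))$. The argument has three parts.

\medskip\noindent{\bf 1.} We measure distances near $A$ in the logarithmic
coordinates and prove that $\ph$ is H\"older continuous with a constant which grows
like a power of $t$, see Theorem \ref{loghold}. Regularization along vector fields
vanishing on $A$ would give a constant exponential in $t$, which is useless in the
second part. As in \cite{Wa, Dm}, we take suprema of $\ph$ over small
neighbourhoods. The new point is to use polydiscs which are much thinner along $A$
than across it. In dimension two the curvature of $A$ then costs only a power of
$t$.

\smallskip\noindent{\bf 2.} We apply this estimate at a point where $\ph$ is
minimal on a level set of $t$. The three circles theorem and the pseudoconvexity
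of sublevel sets then bound the oscillation of $\ph$ on a smaller neighbourhood
of $A$. This is iterated in Section \ref{OSC}.

\smallskip\noindent{\bf 3.} In Section \ref{COMPL} we pass from the potential to
the distance by an argument of Y.~Li \cite{Li}.

\section{H\"older estimate in logarithmic coordinates}\label{LOG}

\subsection{Known facts}
We put $dd^c=i\partial\bar\partial$ and identify real $(1,1)$-forms with hermitian
forms. The Levi form of $h$ is denoted by $Lh$, and $|\partial h|^2$ stands for
$i\partial h\wedge\bar\partial h$. We normalize $\ph\ge0$. The letters $c,C$ denote
positive constants which may change from line to line.

By the Hodge index theorem $A$ has finitely many components and their intersection
matrix is negative definite. By \cite{CT} the set $X\setminus A$ is the ample
locus of the class of $\omega$. We shall use the following two results.

\begin{itemize}
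\item[(H)] The solution $\ph$ is H\"older continuous on every compact subset of
$X\setminus A$, see \cite[Theorem D]{DDGHKZ}.
\item[(S)] There is $\kappa>0$ such that every bounded $\omega$-psh function $\psi$
satisfies
\[
\sup_X(\psi-\ph)\le C\,\|(\psi-\ph)_+\|_{L^1(X)}^{\kappa},
\]
where $C$ depends on $\psi$ only through a bound for $\sup|\psi|$. This is the
stability estimate of \cite{EGZ, GZ}.
\end{itemize}

Blowing up points of $A$ preserves all the hypotheses. We therefore assume, until
subsection \ref{END}, that $A$ has smooth components and normal crossings. If $A$
is smooth, no blow-up is made. We treat the connected components separately, and
so we write $A=A_1\cup\dots\cup A_n$ for one of them.

\subsection{Geometry near the null curve}
Let $\sigma_j$ be the canonical section of $\mathcal O(A_j)$. By \cite{Gr} there are
positive integers $a_j$ and hermitian metrics on these bundles such that, for
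\[
t=-\sum_ja_j\log|\sigma_j|,
\]
the form $\varpi=-dd^ct$ extends across $A$ to a K\"ahler form in a neighbourhood of
$A$. We set $t=+\infty$ on $A$. Put $t_0=t$ and $t_j=bt-\log|\sigma_j|$ for
$1\le j\le n$, with $b$ so large that all the forms $-dd^ct_j$ are K\"ahler as well.
Fix a small neighbourhood $V$ of $A$ on which these forms are uniformly positive,
$t_j\ge1$ and $t_j\asymp t$. On $V\setminus A$ define
\[
g=\varpi+\sum_{j=0}^n|\partial t_j|^2,\qquad
\Theta=\frac{\varpi}{t}+\frac{g}{t^2},\qquad
\lambda=\sum_{j=0}^n\log t_j,\qquad \chi=\sum_{j=0}^n\frac1{t_j}.
\]
We call $g$ the {\slshape\sffamily logarithmic metric} and denote its distance by
$d_g$. Differentiation gives
\begin{equation}\label{aux}
-dd^c\lambda\ge c\,\Theta,\qquad |\partial\lambda|^2\le Cg/t^2,\qquad
dd^c\chi\ge c\,g/t^3 .
\end{equation}

Choose finitely many charts $U_\alpha=\{|x|<1,\,|y|<1\}\Subset V$ of the following
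two kinds.

\begin{itemize}
\item In a {\slshape\sffamily smooth chart} $A=\{y=0\}$. We put $z_1=x$,
$z_2=-\log y$, $s_1=1$ and $s_2=\re z_2$.
\item In a {\slshape\sffamily corner chart} $A=\{xy=0\}$. We put $z_1=-\log x$,
$z_2=-\log y$ and $s_i=\re z_i$.
\end{itemize}

Write $U_\alpha(q)=\{|x|<q,\,|y|<q\}$. We require that the sets $U_\alpha(1/4)$ cover
$A$ and that the corner charts are pairwise disjoint. Fix smooth functions
$0\le\zeta_\alpha\le1$ with compact support in $U_\alpha(1/2)$ and equal to $1$ on
$U_\alpha(1/4)$.

On $U_\alpha(3/4)\setminus A$ one has $t\asymp s_1+s_2$, and $g$ is comparable with
the Euclidean metric of the coordinates $(z_1,z_2)$. The semipositive form $\omega$
has zero integral on each $A_j$, so its restriction to $A_j$ vanishes. Hence
\begin{equation}\label{small}
\begin{gathered}
\text{the coefficients of $\omega$ in the coordinates $(z_1,z_2)$}\\
\text{and their first derivatives are $O(e^{-ct})$.}
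\end{gathered}
\end{equation}
Indeed, they are $O(|y|)$ in a smooth chart and $O(|xy|)$ in a corner chart.

On each $A_j$, with the corners removed, fix a smooth conformal metric which is
equal to $|dx|/(|x|\log^2|x|)$ for $0<|x|\le3/4$ in the corner charts. Here $x$ is
the coordinate along $A_j$. In a smooth chart write this metric as $|dx|/k_1(x)$
and put $k_2=s_2^2$. In a corner chart put $k_i=s_i^2$ for $i=1,2$. In both cases
$k_i\asymp s_i^2$, and the metric along a component $\{y=0\}$ is $|dz_1|/k_1$.

\subsection{Regularization by thin polydiscs}

\begin{prop}\label{reg}
There exist $T_0,N,r_0,c,C>0$ with the following property. For every
$r\in(0,r_0]$ there is a continuous function $\Phi$ on $\{t\ge T_0\}\setminus A$
such that:
\begin{itemize}
\item[\sl i)] $\ \sup\{\ph(z'):d_g(z,z')\le c\,r\,t(z)^{-N}\}\le\Phi(z)
\le\sup\{\ph(z'):d_g(z,z')\le Cr\}$;
\item[\sl ii)] the function $\Phi+r\Phi^2+Cr\chi$ is $\omega$-psh on
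$\{t>T_0\}\setminus A$.
\end{itemize}
\end{prop}

\begin{proof}
We choose successively constants $C_0$, $M\ge3$, $T_0$ and $r_0$. In the chart
$U_\alpha$ put
\[
\rho_i=\log r-M\lambda+\log k_i+C_0\zeta_\alpha/t,\qquad R_i=e^{\rho_i},\qquad i=1,2.
\]
For $T_0$ large we have $R_i\le r$ on $U_\alpha(3/4)\cap\{t\ge T_0\}$. For
$z\in\overline{U_\alpha(1/2)}$ define, in the coordinates $(z_1,z_2)$,
\[
P_\alpha(z)=\{z+\xi:\ |\xi_i|\le R_i(z)\},\qquad
\Phi_\alpha(z)=\max_{P_\alpha(z)}\ph .
\]
Let $\Phi(z)$ be the maximum of $\Phi_\alpha(z)$ over all $\alpha$ with
$z\in U_\alpha(1/2)$. Since $e^\lambda\asymp t^{n+1}$, item {\sl i)} holds with
$N=M(n+1)$.

\step{Step 1. Change of chart.} We claim that, for $C_0$ and $t(z)$ large,
\begin{equation}\label{incl}
P_\alpha(z)\subset P_\beta(z)\quad\text{if}\quad
z\in \overline{U_\alpha(1/2)}\cap U_\beta(1/4)\ \text{ and }\ \zeta_\alpha(z)=0 .
\end{equation}
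At least one of the two charts is smooth. So $z$ is near a single component of $A$
and stays away from the corners. Number the coordinates so that this component is
$\{y=0\}$ in both charts, and mark the objects of $U_\beta$ by a prime. Then
\[
z_1'=a(z_1)+O(|y|),\qquad z_2'=z_2+b(z_1)+O(|y|),
\]
where $a,b$ are holomorphic and the derivatives of the remainders are $O(|y|)$ too.
By the choice of $k_i$,
\[
k_1'=|da/dz_1|\,k_1(1+O(|y|)),\qquad k_2'=k_2(1+O(1/t)).
\]
Moreover $R_1\asymp R_2/t^2$ and $R_2\le1$. A displacement $\xi$ with
$|\xi_i|\le R_i$ becomes
\[
\xi_1'=\frac{da}{dz_1}\,\xi_1+O(R_1^2+|y|R_2),\qquad
\xi_2'=\xi_2+O(R_1+|y|R_2).
\]
Therefore $|\xi_i'|\le(1+C/t)\,re^{-M\lambda}k_i'$, with $C$ independent of
$M$, $r$ and $C_0$. Since $\zeta_\beta(z)=1$, this gives \eqref{incl} for $C_0>C$.

By \eqref{incl}, near any point $\Phi$ is the maximum of finitely many functions
$\Phi_\alpha$, each defined in a whole neighbourhood of that point. So $\Phi$ is
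continuous. The function $s\mapsto s+rs^2$ increases for $s\ge0$, and hence it
suffices to prove {\sl ii)} for each $\Phi_\alpha$ on $U_\alpha(1/2)$.

\step{Step 2. A lower support function.} The assertion is local and is preserved by
uniform limits. The convolutions of $\ph$ in the coordinates $(z_1,z_2)$ converge
to $\ph$ locally uniformly, and their Levi forms are at least $-\omega-o(1)g$. The
term $o(1)g$ disappears in the limit, so we may compute as if $\ph$ were smooth.

Fix a point $z^0$, and let the maximum defining $\Phi_\alpha(z^0)$ be attained at
$z^0+\xi^0$. Denote by $\ph_i$ the derivative $\partial\ph/\partial z_i$ at
$z^0+\xi^0$. Maximality gives
\[
\mu_i:=2\xi_i^0\ph_i\ge0,\qquad |\ph_i|=\frac{\mu_i}{2R_i},
\]
where both $\mu_i$ and $\ph_i$ vanish if $|\xi_i^0|<R_i$. Put $\mu=\mu_1+\mu_2$.

Write $\rho_i-\rho_i(z^0)=\re h_i+\ell_i$, where $h_i$ is a holomorphic polynomial
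vanishing at $z^0$ and $\ell_i(z)=L\rho_i(z-z^0)+O(|z-z^0|^3)$. Define
\[
w(z)=\ph\big(z_1+\xi_1^0e^{h_1+\ell_1},\ z_2+\xi_2^0e^{h_2+\ell_2}\big).
\]
The argument of $\ph$ lies in $P_\alpha(z)$. Thus $w\le\Phi_\alpha$ near $z^0$, with
equality at $z^0$. Let $H$ be the holomorphic map with components
$z_i+\xi_i^0e^{h_i}$. Then
\[
w=\ph\circ H+\mu_1\ell_1+\mu_2\ell_2+O(|z-z^0|^3).
\]
In what follows the constants $C$ do not depend on $M$ and $r$, while the constants
$C_M$ may depend on $M$. At $z^0$ the map $H$ and its differential differ from the
identity by at most $C_Mr$. Using \eqref{small} we obtain, for a tangent vector
$v=(v_1,v_2)$ at $z^0$,
\begin{align}
(\omega+Lw)(v)&\ge\mu_1L\rho_1(v)+\mu_2L\rho_2(v)-C_Mre^{-ct}|v|^2,\label{levi}\\
\partial w(v)&=\ph_1v_1+\ph_2v_2+\mu_1\partial\rho_1(v)+\mu_2\partial\rho_2(v).
\label{grad}
\end{align}

\step{Step 3. Estimate of the Levi form.} In a corner chart we may assume by
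symmetry that $s_1\le s_2$ at $z^0$. So in all cases $s_2\asymp t$. We have
\[
L(\zeta_\alpha/t)\ge-C\Theta,\qquad L\log k_2\ge-C\Theta,\qquad
L\log k_1(v)\ge-C|v_1|^2/s_1^2 .
\]
Together with \eqref{aux} this gives
\begin{equation}\label{bad}
\mu_1L\rho_1(v)+\mu_2L\rho_2(v)\ge(cM-C)\,\mu\,\Theta(v)-C\mu_1|v_1|^2/s_1^2 .
\end{equation}
The last term contains the curvature of $A$, and we control it by \eqref{grad}.
Notice that
\[
|\partial\rho_1(v)|\le C|v_1|+C_M|v|/t,\qquad|\partial\rho_2(v)|\le C_M|v|/t .
\]
Hence
\[
\frac{\mu_1|v_1|}{2R_1}\le|\partial w(v)|+\frac{\mu_2|v_2|}{2R_2}
+C\mu_1|v_1|+C_M\frac{\mu|v|}{t}.
\]
For $r_0$ small the term $C\mu_1|v_1|$ is absorbed by the left side. Multiply the
result by $R_1|v_1|/s_1^2$ and use the bounds
\[
R_1\le Cs_1^2\,rt^{-M},\qquad R_1/R_2\le Cs_1^2/t^2 .
\]
If $r_0$ is so small that $C_Mr_0\le1$, we get
\[
\mu_1|v_1|^2/s_1^2\le Crt^{-M}|\partial w(v)|\,|v|+C\mu|v|^2/t^2 .
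\]
Now $|v|^2/t^2\le C\Theta(v)$. So for $M$ large the second term on the right is
absorbed by the first term of \eqref{bad}. Fix such an $M$. From \eqref{levi} and
the Cauchy--Schwarz inequality we conclude that at $z^0$
\begin{equation}\label{key}
\omega+Lw\ge-r|\partial w|^2-Cr\,g/t^3 .
\end{equation}

\step{Step 4. End of the proof.} Assume that $2r_0\sup\ph\le1$, so that
$1\le1+2rw\le2$. By \eqref{key} and \eqref{small},
\[
\omega+L(w+rw^2)=(1+2rw)(\omega+Lw)-2rw\,\omega+2r|\partial w|^2\ge-Cr\,g/t^3 .
\]
By \eqref{aux} we can choose $C$ such that $\omega+L(w+rw^2+Cr\chi)\ge0$ at $z^0$.

Thus the continuous function $\Phi_\alpha+r\Phi_\alpha^2+Cr\chi$ is touched from below
at every point by a $C^2$ function whose Levi form at that point is at least
$-\omega$. Such a function is $\omega$-psh.
\end{proof}

\subsection{The estimate for the potential}

\begin{thm}\label{loghold}
There exist $N$, $C$ and $\beta\in(0,1]$ such that, for
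$z,z'\in\{t\ge T_0\}\setminus A$,
\[
|\ph(z)-\ph(z')|\le C\big(t(z)^N\,d_g(z,z')\big)^\beta .
\]
\end{thm}

\begin{proof}
Let $v=\Phi+r\Phi^2+Cr\chi$ be the function of Proposition \ref{reg}. By (H) there is
$\nu>0$ such that $v-Cr^\nu<\ph$ on $\{T_0\le t\le T_0+1\}$. Put
$\psi=\max(\ph,v-Cr^\nu)$ on $\{t>T_0\}\setminus A$ and $\psi=\ph$ outside
$\{t>T_0\}$. This function is bounded uniformly in $r$, and it extends across $A$
to an $\omega$-psh function on $X$.

We claim that $\|\psi-\ph\|_{L^1}\le C\sqrt r$. Since $\omega_X\le Cg$, the value
$\Phi(z)$ is at most the supremum of $\ph$ over an ordinary ball $B(z,Cr)$. In a
coordinate ball $\ph$ differs from a bounded psh function $h$ by a smooth function.
Let $h^s(z)$ be the mean of $h$ over $B(z,s)$. Then
\[
\sup_{B(z,Cr)}h\le\sup_{B(z,Cr)}h^{\sqrt r}\le h^{\sqrt r}(z)+C\sqrt r .
\]
Moreover, the integral of $h^s-h$ over a smaller ball is $O(s^2)$, because $\Delta h$
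has locally finite mass. This proves the claim.

By (S) we get $\Phi\le\ph+Cr^\beta$ on $\{t\ge T_0\}\setminus A$ for some $\beta>0$.
So item {\sl i)} of Proposition \ref{reg} gives $\ph(z')\le\ph(z)+Cr^\beta$ whenever
$d_g(z,z')\le crt(z)^{-N}$ and $r\le r_0$. For such points $|t(z)-t(z')|\le C$, and
we can interchange $z$ and $z'$. If $t(z)^Nd_g(z,z')\ge cr_0$, the assertion follows
from the boundedness of $\ph$.
\end{proof}

\section{Oscillation near the null curve}\label{OSC}

\subsection{A minimum principle}
By \eqref{small} we have $\omega\le Ce^{-ct}g$ on $V\setminus A$. On the other hand,
\[
dd^c\sum_{j=0}^ne^{-\eps t_j}\ge c\,\eps^2e^{-C\eps t}g\qquad(0<\eps\le1).
\]
So for $\eps$ small and $C_1$ large the function
\[
u=\ph+C_1\sum_{j=0}^ne^{-\eps t_j}
\]
is psh on $V$. It satisfies $0\le u-\ph\le Ce^{-ct}$. It is constant on $A$, since $A$
is compact and connected. Our aim is to estimate
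\[
o(T)=\osc_{\{t\ge T\}}u .
\]

\begin{lem}\label{minp}
For $T$ large, $\ \inf_{\{t\ge T\}}\ph\ge\min_{\{t=T\}}\ph-Ce^{-cT}$.
\end{lem}

\begin{proof}
Let $m=\min_{\{t=T\}}\ph$ and $0<\eps<1$. Define $\psi=\max(\ph,m-\eps)$ on
$\{t\ge T\}$ and $\psi=\ph$ elsewhere. By (H) we have $\psi=\ph$ near $\{t=T\}$. Since
$\omega\ge0$, the function $\psi$ is $\omega$-psh. The volume of $\{t\ge T\}$ is at most
$Ce^{-cT}$, so (S) gives $\psi\le\ph+Ce^{-cT}$. Let $\eps\to0$.
\end{proof}

\subsection{Pseudoconvex neighbourhoods of the null curve}
The next lemma is a form of Izumi's inequality, compare \cite{BFJ}. It rests on the
almost plurisubharmonicity of the logarithm of the boundary distance, which goes
back to Takeuchi \cite{Ta}.

\begin{lem}\label{prop}
Let $\Omega=\{z\in V:u(z)<l\}$, where $l>u|_A$. For $z\in A$ let $\Delta(z)$ be the
$\omega_X$-distance from $z$ to $X\setminus\Omega$. There is a constant $C$,
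independent of $l$, such that for $\tau,\rho\ge1$ the following holds.
\begin{itemize}
\item[\sl i)] If $\Delta\ge e^{-\tau}$ on a disc of radius $e^{-\rho}$ in $A_j$, then
$\Delta\ge e^{-\tau-C\rho}$ on $A_j$.
\item[\sl ii)] If $\Delta\ge e^{-\tau}$ at one point of $A$, then
$\Delta\ge e^{-C\tau}$ on $A$.
\end{itemize}
\end{lem}

\begin{proof}
The open set $\Omega\cap U_\alpha$ is pseudoconvex. Let $d_\alpha$ be the Euclidean
distance to its boundary in the coordinates $(x,y)$. The function $-\log d_\alpha$ is
psh, and on $A\cap U_\alpha(1/2)$ it equals $-\log\Delta+O(1)$, uniformly in $l$. Put
\[
h(z)=\max\{-\log d_\alpha(z)+C_2\zeta_\alpha(z):\ z\in U_\alpha(1/2)\},\qquad z\in A .
\]
For $C_2$ large, a chart does not contribute to the maximum near the boundary of
$U_\alpha(1/2)$. Hence $h$ is continuous, $h=-\log\Delta+O(1)$, and
$dd^ch\ge-C\omega_X$ on every $A_j$.

Let $\bar h$ be the mean of $h$ over $A_j$. By Green's formula $h-\bar h$ is the Green
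potential of the positive measure $C\omega_X+dd^ch$, whose mass is fixed. Therefore
$\sup_{A_j}h\le\bar h+C$, and the mean of $h$ over a disc of radius $e^{-\rho}$ is at
least $\bar h-C\rho$. This proves {\sl i)}.

If $\Delta\ge e^{-\tau}$ at a point of $A_j$, then $\Delta\ge e^{-\tau}/2$ on a disc of
radius $ce^{-\tau}$ about this point. By {\sl i)} we get $\Delta\ge e^{-C\tau}$ on
$A_j$. Repeat the argument at the points where $A_j$ meets other components. Since
$A$ is connected, {\sl ii)} follows after at most $n$ steps.
\end{proof}

\subsection{Decay of the oscillation}

\begin{prop}\label{decay}
For $T$ large one has $o(T)\le C\exp(-c(\log T)^2)$. If $A$ is smooth, then
$o(T)\le C\exp(-c\sqrt T)$.
\end{prop}

\begin{proof}
\step{Step 1. Filling a disc transversal to $A$.} Let $z$ be a point where $\ph$
attains its minimum on $\{t=T\}$. Write $z=(x,y)$ in some $U_\alpha(1/4)$, where in a
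corner chart we arrange $s_1\le s_2$. Then $s_2\asymp T$.

Let $1\le\rho\le\Lambda\le c_1T$, where $c_1$ is a small constant. Put
$\varrho=e^{-\rho}$ in a smooth chart and $\varrho=e^{-\rho}|x|$ in a corner chart.
For $\tau\le\Lambda$ consider
\[
B_\tau=\{(x',y'):\ |x'-x|\le\varrho,\ |y'-y|\le e^\tau|y|\},\qquad
m(\tau)=\sup_{B_\tau}u .
\]
If $c_1$ is small, then $B_\Lambda$ lies in $U_\alpha(3/4)\cap\{t\ge T-C\Lambda\}$, and
$C\Lambda\le T/2$. The function $m$ is convex and nondecreasing by the three circles
theorem. Therefore
\[
m(\log2)-m(-\rho)\le\frac{\rho+\log2}{\rho+\Lambda}\big(m(\Lambda)-m(-\rho)\big)
\le\frac{2\rho}{\Lambda}\,o(T-C\Lambda).
\]
The $g$-diameter of $B_{-\rho}$ is at most $Ce^{-\rho}$. So Theorem \ref{loghold} gives
\[
m(-\rho)\le\ph(z)+C(T^Ne^{-\rho})^\beta+Ce^{-cT}.
\]
By Lemma \ref{minp}, $u\ge\ph(z)-Ce^{-cT}$ on $\{t\ge T\}$. Combining the three
inequalities we find
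\begin{equation}\label{fill}
m(\log2)-\inf_{\{t\ge T\}}u\le\frac{2\rho}{\Lambda}\,o(T-C\Lambda)+e(T,\rho),
\end{equation}
where $e(T,\rho)=C(T^Ne^{-\rho})^\beta+Ce^{-cT}$.

Take $l>m(\log2)$. The set $\Omega=\{u<l\}$ contains
\begin{equation}\label{box}
\{(x',y'):\ |x'-x|\le\varrho,\ |y'|\le|y|\}\subset B_{\log2}.
\end{equation}
In particular it contains the point $(x,0)\in A$. So $l>u|_A$, and Lemma \ref{prop}
applies to $\Omega$.

\step{Step 2. The general case.} Take $\Lambda=c_1T$. By \eqref{box} we have
$\Delta(x,0)\ge e^{-CT}$. Item {\sl ii)} of Lemma \ref{prop} shows that
$\Omega\supset\{t\ge C_3T\}$ for a constant $C_3>1$. Letting $l\to m(\log2)$ we obtain
from \eqref{fill}
\[
o(C_3T)\le\frac{C\rho}{T}\,o(T/2)+e(T,\rho).
\]
Let $T_*$ be large and put $\rho=(\log T_*)^2$. For $\sqrt{T_*}\le T\le T_*$ we have
$C\rho/T\le T_*^{-1/4}$ and $e(T,\rho)\le C\exp(-c(\log T_*)^2)$. Starting from
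$C_3T=T_*$, the inequality can be iterated at least $c\log T_*$ times within this
range. Since $o$ is bounded, we get $o(T_*)\le C\exp(-c(\log T_*)^2)$.

\step{Step 3. The case of a smooth curve.} Now $n=1$, all charts are smooth, and
$\dist(\cdot,A)\asymp e^{-t/a_1}$. Let $T_*$ be large, $T_*/2\le T\le T_*$,
$\rho=\sqrt{T_*}$ and $\Lambda=4\rho$. Then $|y|\le\varrho$, and \eqref{box} gives
$\Delta\ge ce^{-T/a_1}$ on a disc of radius $ce^{-\rho}$ in $A$. Item {\sl i)} of Lemma
\ref{prop} shows that $\Omega\supset\{t\ge T+C\rho\}$. So \eqref{fill} gives
\[
o(T+C\rho)\le\tfrac12\,o(T-C\rho)+C\exp(-c\sqrt{T_*}).
\]
This can be iterated at least $c\sqrt{T_*}$ times, and the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{END}
Let $d$ be the distance in the statement. It comes from a form $\omega'$, namely the
pull-back to our blown-up surface of the original $\omega_X$ or of $\omega_Y$. By the
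\L ojasiewicz inequality, near each connected component of $A$,
\[
g\le e^{Ct}\omega',\qquad t\asymp\log\frac1{d(\cdot,A)} .
\]
Let $d(z,z')=\delta$. We may assume that $\delta$ is small. Fix a small $\eps>0$.

Suppose that one of the two points is at distance at most $\delta^\eps$ from $A$. Then
both lie near the same connected component and satisfy $t\ge c\log(1/\delta)$. In
this case the required estimates follow from Proposition \ref{decay}, because
$|u-\ph|\le Ce^{-ct}$.

Otherwise join $z$ to $z'$ by a path of length at most $2\delta$. It stays at distance
at least $\delta^\eps/2$ from $A$. If the path does not meet any of the sets
$\{t\ge T_0+1\}$, we apply (H). If it meets one of them, then along the path
$T_0\le t\le C\eps\log(1/\delta)$, and for $\eps$ small its $g$-length is at most
$\sqrt\delta$. Theorem \ref{loghold} then gives
$|\ph(z)-\ph(z')|\le C\delta^{\beta/4}$. Both bounds are stronger than required.
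\qed

\section{The metric completion}\label{COMPL}

In this section $\omega_\ph$ is a smooth K\"ahler form outside the null curve, and
$d_\ph$ is its distance. Theorem \ref{compl} is not affected by blowing up points of
the null curve, so we keep the notation of Section \ref{LOG}.

\subsection{Diameter of a neighbourhood of the null curve}

\begin{lem}\label{diam}
For $T$ large the $d_\ph$-diameter of $\{t\ge T\}\setminus A$ is at most
$C\exp(-c(\log T)^2)$.
\end{lem}

\begin{proof}
\step{Step 1. Balls of fixed size.} Let $z\in U_\alpha(1/2)\setminus A$, with $t(z)=T$
large. Denote by $B(z,s)$, $s\le1/10$, the Euclidean balls in the coordinates
$(z_1,z_2)$. Put $\eta=\exp(-c(\log T)^2)$ with $c$ small, and
\[
q(s)=\min\{\eta,\ (T^Ns)^\beta\}.
\]
By Theorem \ref{loghold} and Proposition \ref{decay}, the oscillation of $\ph$ on
$B(z,2s)$ is at most $Cq(s)$. Integrate by parts against a cut-off function and use
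\eqref{small}. This gives
\[
\int_{B(z,s)}\tr\omega_\ph\le Cs^2q(s),
\]
where the trace and the volume are Euclidean.

Following \cite{Li}, consider $D=d_\ph(z^0,\cdot)$ for any fixed point $z^0$. This
function is locally Lipschitz, and $|\nabla D|^2\le C\tr\omega_\ph$ almost everywhere.
By the Poincar\'e inequality its mean oscillation on $B(z,s)$ is at most
$C\sqrt{q(s)}$. Summing over dyadic radii, we see that $D(z)$ differs from the mean of
$D$ over $B(z,1/10)$ by at most
\[
C\sum_{k\ge0}\sqrt{q(2^{-k})}\le C\sqrt\eta\,\Big(\log T+\log\frac1\eta\Big)
\le C\eta^{1/4}.
\]
If $z'\in U_\alpha(1/2)$ and $|z-z'|\le1/10$, the two balls overlap in a fixed
proportion of their volume. So the corresponding means differ by at most
$C\sqrt\eta$. Taking $z^0=z$ we obtain
\begin{equation}\label{unit}
d_\ph(z,z')\le C\exp(-c(\log T)^2).
\end{equation}

\step{Step 2. Summation.} Two points of $U_\alpha(1/2)\cap\{T\le t\le2T\}$ can be joined
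by a segment in the coordinates $(z_1,z_2)$ which stays in $U_\alpha(1/2)$, has length
at most $CT$, and along which $t\asymp T$. Since $A$ is connected, any two charts are
linked by a chain in which consecutive sets $U_\alpha(1/2)$ have a common point on $A$.
Each such intersection contains points with $t=T$.

Hence, by \eqref{unit}, the $d_\ph$-diameter of $\{T\le t\le2T\}$ is at most
$CT\exp(-c(\log T)^2)$. Apply this to $2^kT$, $k\ge0$, and sum over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{compl}}
Let $A$ denote again the whole null curve, and let $\widehat X$ be the completion of
$(X\setminus A,d_\ph)$. By Lemma \ref{diam}, all sequences approaching a given
connected component of $A$ converge to one point of $\widehat X$. So the identity
extends to a continuous map $\iota:X'\to\widehat X$. Its image is compact and dense,
and therefore $\iota$ is onto.

Let $p\ne p'$ be two points of $X'$. Choose a closed neighbourhood of $p$ which does not
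contain $p'$ and in which only $p$ can be the image of a component of $A$. Remove from
it a smaller open neighbourhood of $p$. What remains is a compact shell in
$X\setminus A$, on which $\omega_\ph\ge c\,\omega_X$. Every path from a point close to
$p$ to a point close to $p'$ crosses this shell, so its length is bounded below.
Hence $\iota(p)\ne\iota(p')$.

Thus $\iota$ is a continuous bijection of a compact space onto a metric space, and so
it is a homeomorphism.
\qed

\end{document}
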